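\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand\At{\mathrm{At}}
\newcommand\Var{\mathrm{Var}}
\newcommand\Hyp{\mathrm{Hyp}}
\newcommand\tow{\mathrm{tow}}
\newcommand\lift{\mathrm{lift}}
\newcommand\start{\mathrm{start}}
\newcommand\Node{\mathrm{Node}}
\newcommand\Cell{\mathrm{Cell}}
\newcommand\T{\mathcal T}
\newcommand\ba{\mathbf a}
\newcommand\bb{\mathbf b}
\newcommand\w[1]{\mathit{#1}}
\newcommand\lw[1]{\lceil #1\rceil}
\newcommand\coN{\textit{co}-\textsc{Nexptime}}
\newcommand\coNN{\textit{co}-2-\textsc{Nexptime}}

\begin{document}

\title{The Complexity of the First Level of the Mints Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that intuitionistic provability for the class $\Pi_1$ of the Mints
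hierarchy over $(\forall,\to)$ is \coNN-complete. This disproves the
conjecture that the problem is non-elementary. The complexity is the same
with $\exists$, $\wedge$ and $\bot$, but disjunction makes the problem
\textsc{Tower}-complete. For $\Sigma_1$ formulas of bounded arity the
problem is \coN-complete without disjunction and
\textsc{Expspace}-complete with it. One unary predicate suffices for all
the lower bounds.
\end{abstract}

\maketitle

\section{Introduction}

Proof search in constructive logic has to cope with quantifiers at
arbitrary positions, since prenex normal forms are not available. A
quantifier can play two roles in this search. A positive occurrence of
$\forall$ asks for a fresh variable, and a negative one asks for an
instantiation. The Mints hierarchy counts the alternations between these
roles. Its first level consists of the class $\Pi_1$, where all
quantifiers are of the former kind, and the class $\Sigma_1$, where all
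are of the latter kind.

Schubert, Urzyczyn and Zdanowski~\cite{SUZ} studied this hierarchy over
$(\forall,\to)$. They showed that $\Delta_2=\Sigma_2\cap\Pi_2$ is
undecidable, that $\Sigma_1$ is \textsc{Expspace}-complete, and that
$\Sigma_1$ with predicates of bounded arity is \coN-complete. The
complexity of $\Pi_1$ was left open.

The class $\Pi_1$ is decidable for the full language by a theorem of
Mints~\cite{Mints}. Further decision procedures, for minimal logic and for
the positive types of system~F, are due to Dowek and Jiang~\cite{DJ} and
Rummelhoff~\cite{Rum}. To our knowledge no elementary upper bound was
known. Schubert, Urzyczyn and Walukiewicz-Chrz\k{a}szcz proved that
$\Pi_1$ is \coNN-hard~\cite{SUW16}, and that a variant with a restricted
supply of eigenvariables is non-elementary~\cite{SUW15}. This led to the
conjecture that $\Pi_1$ itself is non-elementary~\cite{SUW15,SUZ}.

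We show that the answer depends on disjunction. Fix any set of connectives
and quantifiers from $\forall,\exists,\to,\wedge,\vee,\bot$ that contains
$\forall$ and $\to$. Fix also any relational signature with at least one
predicate that is not nullary. We prove the following.
\begin{itemize}
\item[A.] Without $\vee$, provability in $\Pi_1$ is \coNN-complete.
\item[B.] With $\vee$, provability in $\Pi_1$ is \textsc{Tower}-complete.
\item[C.] Without $\vee$, provability in $\Sigma_1$ is \coN-complete if
the arities are bounded, in particular if the signature is finite.
\item[D.] With $\vee$, provability in $\Sigma_1$ is
\textsc{Expspace}-complete.
\end{itemize}
The new part of A is the upper bound. It refutes the conjecture and
completes the classification of~\cite{SUZ}. Result B gives the exact
complexity of the class originally considered by Mints. Results C and D
settle two more questions from the conclusion of~\cite{SUZ}. A finite
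signature does not bring $\Sigma_1$ down to \textsc{Pspace}, unless
$\textsc{Pspace}=\textsc{Nexptime}$, and monadic $\Sigma_1$ in the full
language is \textsc{Expspace}-complete, as conjectured there.

Several ingredients come from earlier work. Eigenvariables are arranged in
trees in~\cite{DJ,SUW16}. Environments that are maximal among those not
proving an atom appear in the refutation soups of~\cite{SUZ}, and the
shortness of their chains is familiar from Diego's theorem~\cite{Diego}.
Our way of hiding local variables was suggested by Pitts'
quantifiers~\cite{Pitts} and their bisimulation semantics~\cite{Visser}.
The proof of B codes numbers by sets of smaller numbers, following
Stockmeyer~\cite{Sto}. The proofs of B and D use Kripke's simulation of
many-argument predicates~\cite{Kripke}, in a disjunctive form like that of
Rybakov and Shkatov~\cite[Lemma~3.3]{RS}.

Section~\ref{sec:prelim} fixes the notation and Section~\ref{sec:tilings}
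recalls two tiling problems. Result A is proved in Section~\ref{sec:pi}
and result B in Section~\ref{sec:tower}. Section~\ref{sec:sigma} contains
C and D.

\section{Preliminaries}\label{sec:prelim}

We work in intuitionistic first-order logic with no function symbols and
no equality. Atoms are denoted by $\ba,\bb$. Implication associates to the
right. For a finite set $\Theta=\{\delta_1,\dots,\delta_k\}$ we write
$\Theta\Rightarrow\psi$ for $\delta_1\to\dots\to\delta_k\to\psi$. We use
Kripke completeness, cut elimination, and the fact that provability is
preserved when formulas are substituted for predicates.

Over $(\forall,\to)$ every provable judgment has a \emph{long normal}
proof~\cite[Section~2]{SUZ}. Such a proof introduces quantifiers and
implications until the goal is an atom. It then applies an assumption
whose \emph{target} (final atom) matches the goal, and proves the premises
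of that assumption in the same way.

\subsection{The classes $\Pi_1$ and $\Sigma_1$}
In the full language the two classes are given by the grammar
\begin{align*}
\Pi_1&::=\ba\mid\bot\mid\Pi_1\wedge\Pi_1\mid\Pi_1\vee\Pi_1\mid
\Sigma_1\to\Pi_1\mid\forall x\,\Pi_1,\\
\Sigma_1&::=\ba\mid\bot\mid\Sigma_1\wedge\Sigma_1\mid
\Sigma_1\vee\Sigma_1\mid\Pi_1\to\Sigma_1\mid\exists x\,\Sigma_1.
\end{align*}
An occurrence is \emph{negative} if it lies in the left argument of an odd
number of implications, and \emph{positive} otherwise. A formula is
\emph{definite} if it has no negative occurrence of $\vee$.

\begin{lem}\label{lem:simple}
The following can be done in polynomial time, preserving provability,
unprovability, the class of the formula, and definiteness.
\begin{enumerate}
\item Remove $\bot$ from a $\Pi_1$ or $\Sigma_1$ formula, adding one
nullary predicate.
\item Remove $\bot$ and all positive occurrences of $\wedge$ and $\vee$
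from a $\Pi_1$ formula.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $f$ be a new nullary predicate. Replacing $\bot$ by $f$ and every
atom $\ba$ by $\ba\vee f$ preserves provability, because $f$ implies every
translated formula~\cite{Fri}. Dropping ``${}\vee f$'' at the negative
occurrences gives a consequence $\varphi'$ of the translated formula.
Conversely, $\varphi'[f:=\bot]$ is equivalent to the original formula.

(2) Apply (1). Let $\psi$ be a positive occurrence of $\psi_1\wedge\psi_2$
or $\psi_1\vee\psi_2$, with free variables $\vec x$. Let $\ba=R(\vec x)$
with $R$ new. Replace $\psi$ by $(\psi_1\to\psi_2\to\ba)\to\ba$ or by
$(\psi_1\to\ba)\to(\psi_2\to\ba)\to\ba$, respectively. The old formula
implies the new one. Substituting $\psi$ for $R$ in the new formula gives
an equivalent of the old one. Repeat this for every such occurrence.
\end{proof}

Our lower bounds use one unary predicate $\epsilon$. Any predicate $R$ of
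larger arity can replace it, by putting $\epsilon(x)=R(x,\dots,x)$. We
sometimes abbreviate $\epsilon(\alpha)$ to $\alpha$, so that quantifiers
appear to bind propositional variables.

\section{Tilings}\label{sec:tilings}

A \emph{tiling system} is a tuple $\T=\langle T,H,V,t_0\rangle$, where $T$
is finite, $H,V\subseteq T^2$ and $t_0\in T$. Put $[N]=\{0,\dots,N-1\}$.
The system is \emph{$N$-solvable} if some map $[N]^2\to T$ sends $(0,0)$
to $t_0$, horizontally consecutive positions to pairs in $H$, and
vertically consecutive positions to pairs in $V$.

Let $\tow(0)=2$ and $\tow(k+1)=2^{\tow(k)}$. The class \textsc{Tower}
consists of the problems solvable in time $\tow(e(n))$ for some elementary
function $e$. It is closed under complement, and hardness for it refers to
elementary reductions~\cite{Schmitz}. For the other classes we use
polynomial reductions. The standard representation of computations by
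tilings (see \cite[Chapter~6]{BGG}), with the input written by the finite
control of the machine, gives the following.

\begin{lem}\label{lem:tiling}
Let $\T$ and a number $n$ in unary be given. Deciding whether $\T$ is
$2^{2^n}$-solvable is {\rm 2-\textsc{Nexptime}}-hard. Deciding whether it
is $\tow(n)$-solvable is \textsc{Tower}-hard.\qed
\end{lem}

\section{\coNN-completeness for $\Pi_1$}\label{sec:pi}

Until Section~\ref{sec:other} all formulas are over $(\forall,\to)$.

\subsection{The lower bound}
Hardness was proved in~\cite{SUW16}. We include a short proof that uses
only the predicate $\epsilon$.

\begin{lem}\label{lem:lower}
Provability of $\Pi_1$ formulas over $(\forall,\to)$ with one unary
predicate is \coNN-hard.
\end{lem}

\begin{proof}
We view long normal proof search as a game. Prover chooses an assumption
whose target is the current goal, and Refuter chooses one of its premises.
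Prover wins when he chooses an assumption with no premises.

Let $\T$ and $n\ge1$ be given. A word in $\{0,1\}^{2^n}$ codes a position
in the square of side $2^{2^{n-1}}$. Its halves are the two coordinates,
least significant bits first. Words will be stored in binary trees. For
$0\le l\le n$ let $\vec X_l$ list the variables
$\w{new}_l,\w{go}_l,c_l^0,c_l^1,c_l^2,s_l^0,s_l^1,v_l^0,v_l^1$. The set
$\Node_l$ consists of these formulas, for all $b,e\in\{0,1\}$:
\[
\begin{array}{lll}
l>0:&(s_l^b\to\w{go}_{l-1})\to\w{new}_l,
 & s_l^b\to\w{go}_l\to c_{l-1}^b,\\[2pt]
 & s_l^b\to c_{l-1}^{b+1}\to c_l^2,
 & s_l^b\to A_l^b\to v_l^e\to v_{l-1}^e;\\[4pt]
l<n:&\forall\vec X_{l+1}(\Node_{l+1}\Rightarrow\w{new}_{l+1})\to\w{go}_l,
 & c_l^0\to\w{go}_l;\\[4pt]
l=n:&(v_n^e\to c_n^2)\to\w{go}_n.
\end{array}
\]
Call an instance of $\Node_l$ a node of level $l$. At its goal $\w{go}_l$,
with $l<n$, Prover can create any number of children, and each receives
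exactly one side $s_{l+1}^0$ or $s_{l+1}^1$. His only other move leads to
$c_l^0$. From $c_l^b$, for $b=0,1$, he must enter a child of side $b$, as
otherwise Refuter wins by choosing the premise $s_{l+1}^b$. From the goal
$c_{l+1}^2$ of this child he must return to $c_l^{b+1}$. At level $n$ he
chooses one bit.

By downward induction on $l$, a passage from $\w{go}_l$ to $c_l^2$
therefore writes one word of length $2^{n-l}$, freely chosen by Prover.
Suppose that later exactly one of $A_k^0,A_k^1$ is assumed for each $k$,
which specifies an address $A\in[2^n]$, most significant bit first. Then
$v_0^e$ is derivable iff the word has bit $e$ at $A$.

Let $T=\{t_0,\dots,t_r\}$. The set $\Cell$ consists of $\Node_0$ and the
following formulas, for $i\in\{1,2\}$, $e\in\{0,1\}$ and $t\in T$:
\begin{gather*}
(\w{lab}^{t_0}\to\w{loop})\to\dots\to(\w{lab}^{t_r}\to\w{loop})\to c_0^2,\\
(m_1\to\w{pick})\to\w{loop},\qquad (m_2\to y_0)\to\w{pick},\\
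m_i\to v_0^e\to\w{bit}_i^e,\qquad m_i\to\w{lab}^t\to\w{tile}_i^t .
\end{gather*}
Our formula is $\Theta\Rightarrow\w{loop}$, where $\Theta$ contains
\begin{gather*}
\forall\vec X_0\,m_1m_2\,\w{lab}^{t_0}\dots\w{lab}^{t_r}\,
(\Cell\Rightarrow\w{go}_0)\to\w{loop},\\
(J_l^b\to y_{l+1})\to y_l\qquad(0\le l\le n,\ b\in\{0,1\}),\\
(A_l^0\to y_{n+l+1})\to(A_l^1\to y_{n+l+1})\to y_{n+l}\qquad(1\le l\le n),
\end{gather*}
and the Horn clauses described below.

At the goal $\w{loop}$, Prover may create a cell and write a position in
it. Refuter then labels the cell with a tile, and the goal is $\w{loop}$
again. Alternatively Prover marks a first cell and a second cell, and
chooses a bit $J_0$ and an address $J$. Refuter then chooses an address
$A$, and the goal is $y_{2n+1}$. The derivable atoms $\w{tile}_i^t$ and
$\w{bit}_i^e$ now report the tiles of the two cells and their bits at $A$.
The Horn clauses derive $y_{2n+1}$ exactly in these two cases:
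\begin{itemize}
\item $J_0=0$, the first tile is not $t_0$, and the first bit is $0$.
\item $J_0=1$, and the pair of tiles is not in $H$ (if $J$ is in the first
half) or not in $V$ (if $J$ is in the second half). Moreover the bits are
$(0,1)$ if $A=J$, they are $(1,0)$ if $A<J$ is in the same half as $J$,
and they are equal otherwise.
\end{itemize}
Both values of each input bit have their own atom. So this test is a
monotone circuit of polynomial size, and one new atom per gate suffices.

Prover can choose $J_0,J$ so that the test succeeds for all $A$ iff the
marked cells violate a tiling constraint. If there is no tiling, he wins
by first creating a cell for every position. If there is one, Refuter
follows it and Prover cannot win. The formula has polynomial size, because
$\Node_{l+1}$ occurs only once in $\Node_l$. Now apply
Lemma~\ref{lem:tiling}.
\end{proof}

\subsection{Layered refutations}
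Fix a $\Pi_1$ formula $\varphi$. Rename its bound variables so that they
are distinct and not free in $\varphi$. After moving quantifiers over
premises, $\varphi$ is generated from $G$ by the grammar
\[
G::=\forall\vec x\,(D_1\to\dots\to D_k\to\ba),\qquad
D::=G_1\to\dots\to G_r\to\ba,
\]
where $\vec x$ may be empty and $k,r\ge0$. The occurrences of type $G$ in
this parse are the \emph{goals} of $\varphi$. For a goal $G$ as displayed
put $\Hyp(G)=\{D_1,\dots,D_k\}$ and $\ba_G=\ba$. The goals form a tree
with root $\varphi$. The children of $F$ are the premises of the members
of $\Hyp(F)$.

Let $\Var(G)$ consist of the free variables of $\varphi$ and the variables
bound at the front of $G$ or of an ancestor of $G$. Let $\At(G)$ be the
set of atoms occurring in $\varphi$ whose variables are all in $\Var(G)$.
We write $m$ for the number of goals, $d$ for the height of their tree,
and $n$ for the largest size of a set $\At(G)$.

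A proof may contain many instances of one goal. A refutation will describe
the states of a single instance, and record only how they look from the
parent.

A \emph{layered refutation} of $\varphi$ assigns to each goal $G$ a finite
poset $M_G$, and to each point $q\in M_G$ a set $g(q)\subseteq\At(G)$. If
$G$ has parent $F$, then $q\in M_G$ is an \emph{exit} when
$g(q)\cap\At(F)\neq\varnothing$, and a map $\pi$ from the exits of $M_G$
to $M_F$ is also given. We require:
\begin{itemize}
\item[(R1)] $\ba_\varphi\in g(p)$ for some $p\in M_\varphi$.
\item[(R2)] If $G$ has parent $F$ and $q\in M_G$ is an exit, then
$g(\pi q)=g(q)\cap\At(F)$ and
\[
\{\pi q'\mid q'\ge q\text{ is an exit}\}=\{p\in M_F\mid p\ge\pi q\}.
\]
\item[(R3)] If $p\in M_F$ and the target of $D\in\Hyp(F)$ is in $g(p)$,
then there are a premise $G$ of $D$ and a point $q\in M_G$ such that
$\ba_G\in g(q)$ and $\pi q'\ge p$ for all exits $q'\ge q$.
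\end{itemize}

\begin{example}
Let $\varphi=(G\to\alpha)\to\alpha$, where
\[
G=\forall\beta\gamma\,(((\beta\to\alpha)\to\gamma)\to
(\beta\to\gamma)\to\gamma).
\]
This formula is unprovable although its prenex form is
provable~\cite{DJ}. For a layered refutation, let $M_\varphi$ be one point
labelled $\{\alpha\}$. Let $M_G$ be a chain $q_0<q_1$ with
$g(q_0)=\{\beta,\gamma\}$ and $g(q_1)=\{\alpha\}$. For the goal
$\beta\to\alpha$ take one point, labelled $\{\alpha\}$ and mapped to
$q_1$. For the goal $\beta$ take a copy of $M_G$, mapped identically.
\end{example}

\begin{lem}\label{lem:sound}
If $\varphi$ has a layered refutation then $\varphi$ is not provable.
\end{lem}

\begin{proof}
A \emph{position} is a finite tree with the following data. Each node $v$
has a goal $G_v$ and a point $p_v\in M_{G_v}$. The root has the goal
$\varphi$, and the goals at the children of $v$ are children of $G_v$.
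There is a distinguished node $u$, the \emph{focus}, and an atom
$\ba\in g(p_u)$. For every node $v$ with parent $y$ we require:
\begin{itemize}
\item[(P1)] if $v$ is $u$ or an ancestor of $u$, then $\pi q\ge p_y$ for
all exits $q\ge p_v$;
\item[(P2)] otherwise $p_v$ is an exit and $\pi p_v\le p_y$.
\end{itemize}
Take a new variable $x^v$ for each node $v$ and each $x$ bound at the
front of $G_v$. Let $\sigma_v$ be the substitution that sends each bound
variable $x\in\Var(G_v)$ to $x^{v'}$, where $v'$ is the node on the path
from the root to $v$ whose goal binds $x$. The \emph{judgment} of the
position is
\[
\{D\sigma_v\mid v\text{ a node},\ D\in\Hyp(G_v)\}\ \vdash\ \ba\sigma_u .
\]

There are two ways to move the focus without changing $\ba$ or the
judgment.

\emph{Up.} Let $y$ be the parent of $u$, and suppose $\ba\in\At(G_y)$.
Then $p_u$ is an exit. Replace $p_y$ by $\pi p_u$ and move the focus to
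$y$. By (R2), $\ba\in g(\pi p_u)$. By (P1) the point at $y$ has not
decreased. This preserves (P1) for $y$ and (P2) for its other children,
and $u$ now satisfies (P2).

\emph{Down.} Let $v$ be a child of $u$. By (P2) and (R2) there is an exit
$q\ge p_v$ with $\pi q=p_u$. Replace $p_v$ by $q$ and move the focus to
$v$. By (R2), $\ba\in g(q)$ and $v$ satisfies (P1). The children of $v$
still satisfy (P2).

Suppose that $\varphi$ is provable. Then (R1) gives a one-node position
with a provable judgment. Choose a position whose judgment has a long
normal proof of the least possible size. This proof applies an assumption
$D\sigma_v$ with target $\ba\sigma_u$. A variable $x^{v'}$ determines both
$x$ and $v'$. Hence the target of $D$ is $\ba$, and $\ba\in\At(G_z)$ for
the lowest common ancestor $z$ of $u$ and $v$.

Move the focus up to $z$ and then down to $v$. Apply (R3) to $D$ and the
new $p_v$, obtaining $G$ and $q$. Add to $v$ a new child with goal $G$ and
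point $q$, and make it the focus, with the atom $\ba_G$. By (R3) this is a
position. Our proof contains a proof of $G\sigma_v$. Removing its initial
introductions and renaming its eigenvariables gives a smaller long normal
proof of the new judgment, a contradiction.
\end{proof}

\subsection{Small refutations}
Let $L(G)$ be the set of all formulas with free variables in $\Var(G)$. A
set $\Delta\subseteq L(G)$ is \emph{$\ba$-maximal} if it is maximal among
the subsets of $L(G)$ that do not derive $\ba$. Such a set contains all
its consequences in $L(G)$. By Zorn's lemma, every subset of $L(G)$ that
does not derive $\ba$ extends to an $\ba$-maximal one.

A \emph{world} of $G$ is a set $\Delta\subseteq L(G)$ that contains the
hypotheses of $G$ and of its ancestors, and is $\ba$-maximal for some
$\ba\in\At(G)$. Let $g(\Delta)$ be the set of all such $\ba$. If $G$ has
parent $F$, put $\Delta^-=\Delta\cap L(F)$, and call $\Delta$ an
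\emph{exit} when $g(\Delta)$ meets $\At(F)$.

\begin{lem}\label{lem:worlds}
A strictly increasing chain of worlds of a goal has at most $n$ members.
Moreover, let $G$ have parent $F$, let $\Delta$ be a world of $G$, and let
$\Gamma$ be a world of $F$.
\begin{enumerate}
\item If $\Delta$ is an exit, then $\Delta^-$ is a world of $F$ and
$g(\Delta^-)=g(\Delta)\cap\At(F)$.
\item If $\Delta^-\subsetneq\Gamma$, then $G$ has an exit
$\lift(\Delta,\Gamma)\supsetneq\Delta$ with
$\lift(\Delta,\Gamma)^-=\Gamma$.
\item If $\Gamma\nvdash G$, then $G$ has an $\ba_G$-maximal world
$\start(\Gamma,G)\supseteq\Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
If a member of a chain is $\ba$-maximal, then all later members contain
$\ba$. So different members are maximal for different atoms.

Next we prove:
\begin{equation}\label{eq:hide}
\text{if }\Delta^-\subseteq\Theta\subseteq L(F),\ \ba\in\At(F)
\text{ and }\Delta\cup\Theta\vdash\ba,\text{ then }\Theta\vdash\ba.
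\end{equation}
Take a finite $\Delta_0\subseteq\Delta$ with $\Delta_0\cup\Theta\vdash\ba$.
Let $\psi=\forall\vec x\,(\Delta_0\Rightarrow\ba)$, where $\vec x$ are the
variables bound at the front of $G$. Then $\Theta\vdash\psi$. Also
$\Delta\vdash\psi\to\ba$, and this formula is in $L(F)$, so it belongs to
$\Delta^-\subseteq\Theta$. This gives \eqref{eq:hide}.

(1) Let $\ba\in g(\Delta)\cap\At(F)$. Suppose
$\Delta^-\subseteq\Theta\subseteq L(F)$ and $\Theta\nvdash\ba$. Then
$\Delta\cup\Theta\nvdash\ba$ by \eqref{eq:hide}, so
$\Theta\subseteq\Delta$. Thus $\Delta^-$ is $\ba$-maximal. Conversely, let
$\bb\in g(\Delta^-)$. Then $\Delta\nvdash\bb$. Since $\ba\notin\Delta^-$,
we have $\Delta^-,\ba\vdash\bb$. Every proper extension of $\Delta$
derives $\ba$, hence also $\bb$. So $\bb\in g(\Delta)$.

(2) Take $\ba\in g(\Gamma)$. By \eqref{eq:hide}, $\Delta\cup\Gamma$
extends to an $\ba$-maximal subset of $L(G)$. Its intersection with $L(F)$
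is $\Gamma$, by the maximality of $\Gamma$.

(3) We have $\Gamma\cup\Hyp(G)\nvdash\ba_G$. Extend this set to an
$\ba_G$-maximal one.
\end{proof}

For each $G$ we fix the choice functions $\lift$ and $\start$. The points
of our refutation will be chains of worlds.

A \emph{point} of $\varphi$ is a nonempty strictly increasing sequence of
worlds of $\varphi$. We write $\lw p$ for the last world of a point $p$.
If $G$ has parent $F$, a \emph{point} of $G$ is a tuple
$q=(p;\Delta_1,\dots,\Delta_k)$ with $k\ge1$. Here $p$ is a point of $F$,
called the \emph{base}, and the $\Delta_i$ are worlds of $G$ with
\[
\lw p\subseteq\Delta_1\subsetneq\dots\subsetneq\Delta_k.
\]
Put $g(q)=g(\lw q)$. Points of the same goal and with the same base are
ordered by the prefix relation. A \emph{successor} of $q$ is a point
$q\Delta$ obtained by appending one world.

If $q$ is an exit, take the sets $\Delta_i^-\neq\lw p$ for which
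$\Delta_i$ is an exit. Let $\pi q$ be the result of appending them to $p$,
in increasing order and without repetitions. By Lemma~\ref{lem:worlds}(1)
this is a point of $F$. The map $\pi$ is monotone, $\pi q\ge p$, and
$\lw{\pi q}=\lw q^-$.

Assume now that $\varphi$ is not provable. Then $\varphi$ has an
$\ba_\varphi$-maximal world. Put the corresponding one-element point in
$M_\varphi$, and let all other sets $M_G$ be empty. Add new points one at
a time, as long as possible, by the following rules. In each of them $G$
is a child of $F$.
\begin{description}
\item[Start] If $p\in M_F$ and $\lw p\nvdash G$, add
$(p;\start(\lw p,G))$ to $M_G$.
\item[Project] If $q\in M_G$ is an exit and $\pi q$ is a successor of a
member of $M_F$, add $\pi q$ to $M_F$.
\item[Lift] If $q\in M_G$ is an exit and $(\pi q)\Gamma\in M_F$, add
$q\,\lift(\lw q,\Gamma)$ to $M_G$.
\end{description}
Call a point \emph{initial}, \emph{projected} or \emph{lifted} according
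to the rule that added it. The very first point is also initial. At every
stage the sets are closed under prefixes and bases. The point added by
Lift is an exit with image $(\pi q)\Gamma$. In particular, a lifted point
is added later than its image.

Project and Lift feed each other. The next lemma shows that the number of
projected successors is nevertheless bounded by a recursion that looks
only down the tree of goals. Put $K_0=0$ and
$K_{h+1}=mn^2(K_h+1)^{n-1}$.

\begin{lem}\label{lem:count}
Let the subtree of goals rooted at $F$ have height at most $h$. At every
stage, each $p\in M_F$ has at most $K_h$ projected successors.
\end{lem}

\begin{proof}
We use induction on $h$. A goal without children has no projected points.
Let the height be at most $h+1$, and let $p\Gamma$ be projected. It was
added as $\pi q$, for an earlier point $q$ of a child $G$ of $F$. Replace
$q$ by its shortest prefix that is an exit with image $p\Gamma$. This
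point was also added before $p\Gamma$, so it is not lifted. Its base is a
prefix of $p\Gamma$ added before $p\Gamma$, and hence a prefix of $p$.

Consider a lifted prefix $r\Delta$ of $q$. It is a proper prefix, so by
the choice of $q$ its image is a proper prefix of $p\Gamma$, that is, a
prefix of $p$. We have $\Delta=\lift(\lw r,\Gamma')$, where
$\pi(r\Delta)=(\pi r)\Gamma'$. Thus $\Gamma'$ is the world that follows
$\pi r$ in $p$. Consequently $r\Delta$ is determined by $r$ and $p$.

We can now count the possible $q$ for a fixed $p$. There are at most $m$
choices of $G$ and $n$ choices of the base. These determine the initial
prefix of $q$. There are at most $n$ choices of the length of $q$. Each of
the at most $n-1$ further steps goes to one of at most $K_h$ projected
successors, or to the one lifted successor determined by $p$. So there are
at most $K_{h+1}$ possible points $q$, and $q$ determines $p\Gamma$.
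\end{proof}

\begin{lem}\label{lem:small}
If $\varphi$ is not provable, then it has a layered refutation with at
most $(2mn)^{O((d+1)n^{d+1})}$ points.
\end{lem}

\begin{proof}
By induction $K_h+1\le(2mn^2)^{n^h}$, because $1+(n-1)n^h\le n^{h+1}$. Let
$K=(2mn^2)^{n^d}$, and consider any stage of the construction.

The map $\pi$ sends the lifted successors of a point $q$ injectively to
successors of $\pi q$. By Lemma~\ref{lem:count} and induction on $i$, a
point of a goal at depth $i$ has at most $(i+1)K\le mK$ successors. Points
have length at most $n$, so at most $(mK)^n$ points extend a given initial
point. Each member of $M_F$ is the base of at most one initial point of a
child $G$. Therefore
\[
|M_\varphi|\le(mK)^n\qquad\text{and}\qquad|M_G|\le(mK)^n|M_F|.
\]
The total is at most $m(mK)^{n(d+1)}$, which is within the stated bound.
In particular the construction stops.

We check that the final sets form a layered refutation. First,
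$\pi q\in M_F$ for every exit $q\in M_G$. Indeed, let $p$ be the image of
the longest proper prefix of $q$ that is an exit, or the base of $q$ if
there is no such prefix. By induction on the length of $q$ we have
$p\in M_F$. Since $\pi q$ is $p$ or a successor of $p$, closure under
Project gives $\pi q\in M_F$.

Condition (R1) holds by the choice of the first point. The first equality
in (R2) is Lemma~\ref{lem:worlds}(1). In the second, the inclusion
$\subseteq$ is the monotonicity of $\pi$, and $\supseteq$ follows by
iterating Lift. For (R3), the world $\lw p$ contains $D$ and does not
derive its target. So $\lw p\nvdash G$ for some premise $G$ of $D$. Take
the point given by Start. It has base $p$, so the image of every exit
above it extends $p$.
\end{proof}

Conditions (R1)--(R3) can be checked in time polynomial in the number of
points and the size of $\varphi$. This already places $\Pi_1$ over
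$(\forall,\to)$ in \coNN.

\subsection{Other connectives}\label{sec:other}
The bound in Lemma~\ref{lem:small} remains doubly exponential when $m$ is
exponential, as long as $n$ and $d$ are polynomial. We use this to
eliminate the other connectives.

By Lemma~\ref{lem:simple} we may assume that a definite $\Pi_1$ formula is
generated from $G$ by
\[
G::=\ba\mid D\to G\mid\forall x\,G,\qquad
D::=\ba\mid D\wedge D\mid G\to D\mid\exists x\,D.
\]
Define a $\Pi_1$ formula $G^\circ$ and a finite set $D^\bullet$ of
$\Sigma_1$ formulas, all over $(\forall,\to)$:
\begin{gather*}
\ba^\circ=\ba,\qquad(D\to G)^\circ=D^\bullet\Rightarrow G^\circ,\qquad
(\forall x\,G)^\circ=\forall x\,G^\circ,\\
\ba^\bullet=\{\ba\},\qquad
(D_1\wedge D_2)^\bullet=D_1^\bullet\cup D_2^\bullet,\qquad
(G\to D)^\bullet=\{G^\circ\to\delta\mid\delta\in D^\bullet\}.
\end{gather*}
The set $(\exists x\,D)^\bullet$ consists of the formulas
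$\forall x(D^\bullet\Rightarrow\ba)\to\ba$, where $\ba$ is the target of a
member of $D^\bullet$ and $x$ does not occur in $\ba$.

\begin{lem}\label{lem:exists}
A formula $G$ is provable iff $G^\circ$ is provable.
\end{lem}

\begin{proof}
A simultaneous induction shows that $G^\circ\vdash G$, and that
$D\vdash\delta$ for all $\delta\in D^\bullet$. This gives one direction.

For the other we need the following claim over $(\forall,\to)$. Let
$\Theta\supseteq(\exists x\,D)^\bullet$ be a set of $\Sigma_1$ formulas,
let $\psi\in\Pi_1$, and let $x$ be free in neither. Then
$\Theta,D^\bullet\vdash\psi$ implies $\Theta\vdash\psi$.

We use induction on a long normal proof. Introductions, with fresh
eigenvariables, preserve the hypotheses of the claim. So let $\psi$ be an
atom. If the proof applies a member of $\Theta$, then $x$ is not free in
its premises, and the induction hypothesis applies to them. If it applies
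a member of $D^\bullet$, then
$\forall x(D^\bullet\Rightarrow\psi)\to\psi$ belongs to $\Theta$. Its
premise is derivable from $\Theta$ by assumption. This proves the claim.

Now take a cut-free sequent proof of $G$. Each sequent in it has the form
$D_1,\dots,D_k\vdash G'$. We show
$D_1^\bullet,\dots,D_k^\bullet\vdash G'^\circ$ by induction on the proof.
Axioms, structural rules, the right rules for $\to$ and $\forall$, and the
left rule for $\wedge$ are immediate. For the left rule for $G''\to D$,
note that $G''^\circ$ and $(G''\to D)^\bullet$ derive every member of
$D^\bullet$. The left rule for $\exists$ is the claim.
\end{proof}

\begin{thm}\label{thm:A}
Provability of definite $\Pi_1$ formulas is \coNN-complete. Hardness holds
over $(\forall,\to)$ with one unary predicate.
\end{thm}

\begin{proof}
Hardness is Lemma~\ref{lem:lower}. Let $G$ be as above, of size $\ell$ and
with distinct bound variables. Each set $D^\bullet$ has at most $\ell$
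members, so $G^\circ$ has size $\ell^{O(\ell)}$.

Each goal of $G^\circ$ stems from a positive or an existential subformula
of $G$, and its children stem from proper subformulas of that subformula.
Hence $d\le\ell$. After bound variables are renamed apart, the variables
available at one goal are copies of distinct variables of $G$. So the
atoms available there are copies of distinct atoms of $G$, and
$n\le\ell$.

By Lemmas \ref{lem:sound}, \ref{lem:small} and \ref{lem:exists}, $G$ is
unprovable iff $G^\circ$ has a layered refutation with
$2^{2^{O(\ell\log\ell)}}$ points. A nondeterministic machine can guess and
check such a refutation in doubly exponential time.
\end{proof}

This proves A. A positive type of system F is inhabited iff it is provable
when read as a $\Pi_1$ formula over $\epsilon$
\cite[proof of Proposition~5.1]{DJ}. So inhabitation of positive types is
\coNN-complete as well.

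\section{\textsc{Tower}-completeness for $\Pi_1$ with disjunction}
\label{sec:tower}

We introduce an auxiliary language with quantifiers over a finite set of
indices. The main step replaces $2^N$ indices by $N$ indices at a linear
cost in the size of the formula.

\subsection{Indexed formulas}
There are index variables $i,j,k,\dots$ and predicate variables $P$ of
arity at most two. \emph{Positive} formulas $G$ and \emph{negative}
formulas $D$ are given by
\begin{align*}
G&::=P(\vec\imath\,)\mid i<j\mid i\le j\mid G\wedge G\mid G\vee G\mid
D\to G\mid\forall i\,G\mid\exists i\,G\mid\forall P\,G,\\
D&::=P(\vec\imath\,)\mid D\wedge D\mid D\vee D\mid G\to D\mid
\forall i\,D.
\end{align*}
As usual, $\leftrightarrow$ abbreviates a conjunction of two implications.

Fix $N\ge2$ and a poset $W$. A valuation assigns to each index variable an
element of $[N]$, and to each $r$-ary predicate variable a function from
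$[N]^r$ to the upward closed subsets of $W$. Comparisons hold everywhere
or nowhere, according to the order of $[N]$. Connectives have their Kripke
meaning. Quantifiers are evaluated at the current world and range over all
possible values.

Forcing is persistent. It is also \emph{local}: whether $w$ forces a
formula depends only on the restriction of the valuation to the worlds
above $w$. A closed formula is \emph{$N$-valid} if it is forced at every
world of every poset. We use the positive formulas
\begin{gather*}
\w{first}(j)=\forall k\,(j\le k),\qquad
\w{last}(j)=\forall k\,(k\le j),\\
\w{next}(j,j')=j<j'\wedge\forall k\,(k\le j\vee j'\le k).
\end{gather*}

\begin{lem}\label{lem:top}
From $\T$ one can compute in polynomial time a closed positive formula
which, for every $N\ge 2$, is $N$-valid iff $\T$ is not $N$-solvable.
\end{lem}

\begin{proof}
Take the universal closure of
$\forall ij\,(\bigvee_{t\in T}P_t(i,j))\to\exists ijk\,G$, where $G$ is
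the disjunction of $i<i$ and the formulas
\[
\begin{array}{ll}
\w{first}(i)\wedge P_t(i,i)&\text{for }t\ne t_0,\\
\w{next}(i,k)\wedge P_t(i,j)\wedge P_{t'}(k,j)&\text{for }(t,t')\notin H,\\
\w{next}(j,k)\wedge P_t(i,j)\wedge P_{t'}(i,k)&\text{for }(t,t')\notin V.
\end{array}
\]
A tiling gives a one-world countermodel. Conversely, suppose that a world
forces the premise and not the conclusion. Choosing for each $(i,j)$ a
tile $t$ with $P_t(i,j)$ forced there gives a tiling.
\end{proof}

\begin{lem}\label{lem:noneg}
Every positive formula is equivalent, for all $N$ and $W$, to a positive
formula of linear size built without the production $D::=\forall i\,D$.
\end{lem}

\begin{proof}
An index quantifier $\forall i$ is a finite conjunction. After renaming it
can be moved out of $\wedge$, out of $\vee$, and out of the right argument
of $\to$. So we may assume that the production is used only in positive
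subformulas $\Psi\to G$ with $\Psi=\forall\vec\imath\,D$. Replace each of
these by
\[
\forall Z\,\bigl((\exists\vec\imath\,(D\to Z)\to Z)\to(G\to Z)\to Z\bigr),
\]
where $Z$ is a new nullary variable. The operation
$\psi\mapsto(\psi\to Z)\to Z$ commutes with finite conjunctions, so the
first premise is equivalent to $(\Psi\to Z)\to Z$. Hence $\Psi\to G$
implies the new formula. For the converse, let $Z$ be the set of worlds
forcing $\Psi\to G$. Then both premises hold everywhere.
\end{proof}

\subsection{The lower bound}
Let $G_0$ be a closed positive formula as produced by
Lemma~\ref{lem:noneg}, with distinct bound variables. Take new nullary
variables $u_0,u_1,s$ and new unary variables $Q_1,Q_2$. For each index
variable $i$ of $G_0$ take a unary variable $B_i$, which will hold the
bits of $i$. For each predicate variable $P$ of $G_0$ take a nullary
variable $R_P$. Write $E_i^b(j)$ for $B_i(j)\leftrightarrow u_b$.

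The translation $*$ commutes with $\wedge,\vee,\to$, and
\begin{align*}
P(i_1,\dots,i_r)^*&=s\vee\Bigl(\bigl(s\wedge\textstyle\bigwedge_{l\le r}
 \forall j\,(B_{i_l}(j)\leftrightarrow Q_l(j))\bigr)\to R_P\Bigr),\\
(i<i')^*&=\exists j\,\bigl(E_i^0(j)\wedge E_{i'}^1(j)\wedge
 \forall k\,(k\le j\vee(B_i(k)\leftrightarrow B_{i'}(k)))\bigr),\\
(i\le i')^*&=(i<i')^*\vee\forall k\,(B_i(k)\leftrightarrow B_{i'}(k)),\\
(\forall P\,G)^*&=\forall R_P\,G^*,\\
(\forall i\,G)^*&=\forall B_i\,\bigl(\forall j\,(E_i^0(j)\vee E_i^1(j))
 \to G^*\bigr),\\
(\exists i\,G)^*&=\forall B_i\,\forall S\,\bigl(H_1\to H_2\to
 \exists j\,(\w{first}(j)\wedge C(j))\bigr).
\end{align*}
In the last clause $S$ is a new unary variable, and
\begin{align*}
C(j)&=(E_i^0(j)\to S(j))\vee(E_i^1(j)\to S(j)),\\
H_1&=\forall jk\,(\w{next}(j,k)\to C(k)\to S(j)),\\
H_2&=\forall j\,(\w{last}(j)\to G^*\to S(j)).
\end{align*}
This clause lets a proof choose the bits of a witness one after another.
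The translation preserves positive and negative formulas, and it
multiplies the number of symbols by at most a constant. Put
$G_0^\#=\forall u_0u_1sQ_1Q_2\,G_0^*$.

Below, $G_0$ is evaluated with indices in $[2^N]$ and $G_0^\#$ with
indices in $[N]$. For $\mu\in[2^N]$ let $\mu[j]$ be the bit of weight
$2^j$. Once $u_0,u_1$ have values, the \emph{code} of $\mu$ is the
function sending $j\in[N]$ to the value of $u_{\mu[j]}$. If a world forces
$E_i^{\mu[j]}(j)$ for all $j$, then above this world $B_i$ coincides with
the code of $\mu$.

\begin{lem}\label{lem:forth}
If $G_0$ is $2^N$-valid then $G_0^\#$ is $N$-valid.
\end{lem}

\begin{proof}
Fix a poset and values of $u_0,u_1,s,Q_1,Q_2$. Say that a valuation $\rho$
of the old variables \emph{matches} a valuation $\tau$ of the new ones if:
\begin{itemize}
\item $\tau(B_i)$ is the code of $\rho(i)$;
\item $\rho(P)(\mu_1,\dots,\mu_r)$ is the set of worlds forcing
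$P(i_1,\dots,i_r)^*$, for distinct $i_l$, when $R_P$ has the value
$\tau(R_P)$ and each $B_{i_l}$ is the code of $\mu_l$.
\end{itemize}
We prove by induction on subformulas that, for matching valuations,
\[
w\Vdash_\rho G\ \text{ implies }\ w\Vdash_\tau G^*,\qquad
w\Vdash_\tau D^*\ \text{ implies }\ w\Vdash_\rho D .
\]
Predicate atoms and connectives are immediate. If $\rho(i)<\rho(i')$, the
highest differing bit witnesses $(i<i')^*$. The case of $\le$ follows. For
$\forall P$, every value of $R_P$ has a matching value of $P$.

Let $w\Vdash_\rho\forall i\,G$. Take any value of $B_i$ and any $v\ge w$
forcing $\forall j\,(E_i^0(j)\vee E_i^1(j))$. Above $v$, this value is the
code of some $\mu$. Since $v$ forces $G$ for $i=\mu$, the induction
hypothesis and locality give $v\Vdash G^*$.

Let $w\Vdash_\rho\exists i\,G$, with witness $\mu$. Take any values of
$B_i,S$ and any $v\ge w$ forcing $H_1$ and $H_2$. We show by downward
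induction on $j$ that each $v'\ge v$ forcing $E_i^{\mu[k]}(k)$ for all
$k<j$ forces $C(j)$. It suffices to show that each $v''\ge v'$ forcing
$E_i^{\mu[j]}(j)$ forces $S(j)$. If $j=N-1$, then $v''\Vdash G^*$ by the
main induction hypothesis and locality, and we use $H_2$. Otherwise
$v''\Vdash C(j+1)$, and we use $H_1$. For $j=0$ we obtain $v\Vdash C(0)$,
as required.
\end{proof}

\begin{lem}\label{lem:back}
If $G_0^\#$ is $N$-valid then $G_0$ is $2^N$-valid.
\end{lem}

\begin{proof}
Suppose that $G_0$ fails at a world of $W$. Let
\[
W'=W\times\{0,1\}^*\times(\{\bullet\}\cup[2^N]^2).
\]
Put $(w,t,\bullet)\le(w',t',z)$ iff $w\le w'$ and $t$ is a prefix of $t'$.
The worlds with third component in $[2^N]^2$ are maximal. We call them
\emph{probes}.

Let $u_0=\varnothing$ and $u_1=W'$, and let $s$ be the set of probes. Let
$Q_l(j)$ be the set of probes $(w,t,(\mu_1,\mu_2))$ with $\mu_l[j]=1$. A
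valuation $\rho$ in $W$ yields a valuation $\rho'$ in $W'$ as follows. The
value $\rho'(B_i)$ is the code of $\rho(i)$. For $P$ of arity $r$, the
value $\rho'(R_P)$ is the set of probes $(w,t,(\mu_1,\mu_2))$ with
$w\in\rho(P)(\mu_1,\dots,\mu_r)$.

A probe forces every translated predicate atom. By induction it forces
$D^*$ for every negative subformula $D$. We prove by induction on
subformulas that, for all $\rho$, $w$ and $t$,
\begin{align*}
w\nVdash_\rho G\ &\text{ implies }\ (w,t,\bullet)\nVdash_{\rho'}G^*,\\
w\Vdash_\rho D\ &\text{ implies }\ (w,t,\bullet)\Vdash_{\rho'}D^*.
\end{align*}
The lemma follows from the first implication.

The world $(w,t,\bullet)$ forces $P(i_1,\dots,i_r)^*$ iff $R_P$ holds at
all probes above it with $\mu_l=\rho(i_l)$ for $l\le r$. This is
equivalent to $w\Vdash_\rho P(i_1,\dots,i_r)$. Translated comparisons
involve only the values $\varnothing$ and $W'$, so they are evaluated
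classically and give the correct answer.

The cases of $\wedge$ and $\vee$ are immediate. If $w'\ge w$ witnesses the
failure of $D\to G$, then $(w',t,\bullet)$ witnesses the failure of its
translation. For $G\to D$, use the induction hypothesis at the worlds
$(w',t',\bullet)$, and recall that probes force $D^*$. A value of $P$ or
$i$ refuting $\forall P\,G$ or $\forall i\,G$ yields, by the definition of
$\rho'$, a value of $R_P$ or $B_i$ refuting the translation.

It remains to treat $w\nVdash_\rho\exists i\,G$. Fix $t$, and number the
letters of words from $0$. Let $B_i(j)$ be the set of worlds $(w',t',z)$
such that $t'$ has the letter $1$ at place $|t|+j$. Define $S$ by downward
recursion: $S(N-1)$ is the set of worlds forcing $G^*$, and $S(j)$, for
$j<N-1$, is the set of worlds forcing $C(j+1)$. Then $H_1$ and $H_2$ hold
everywhere.

We claim that $(w,t\beta,\bullet)\nVdash C(j)$ for every word $\beta$ of
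length $j<N$. For $b=0,1$ the world $(w,t\beta b,\bullet)$ forces
$E_i^b(j)$, so it suffices to show that it does not force $S(j)$. If
$j=N-1$, then above this world $B_i$ is the code of the number with bits
$\beta b$. Hence $G^*$ fails there, by the main induction hypothesis and
locality. If $j<N-1$, use the claim for $j+1$. For $j=0$ we obtain
$(w,t,\bullet)\nVdash C(0)$, so $(\exists i\,G)^*$ fails at
$(w,t,\bullet)$.
\end{proof}

\begin{lem}\label{lem:bottom}
From a closed positive formula $G$ one can compute in elementary time a
$\Pi_1$ formula over $(\forall,\to,\vee)$ and $\epsilon$ that is provable
iff $G$ is $2$-valid.
\end{lem}

\begin{proof}
Expand the index quantifiers into conjunctions and disjunctions. Replace
each predicate variable by at most four nullary ones. Replace true
comparisons by $\forall Z\,(Z\to Z)$ and false ones by $\forall Z\,Z$. Let
$\ell$ be the size of the result, which is at most exponential in the size
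of $G$.

Next remove conjunctions, from the inside out. Replace a positive
$G_1\wedge G_2$ by the equivalent $\forall Z\,((G_1\to G_2\to Z)\to Z)$.
By distributivity, a negative formula becomes a conjunction of at most
$2^\ell$ conjunction-free negative formulas. These are then used as
separate premises. The result $G'$ has size $2^{O(\ell^2)}$. Read it as a
first-order $\Pi_1$ formula over $\epsilon$.

Any poset is a first-order Kripke model whose individuals are the upward
closed sets, with $w\Vdash\epsilon(Z)$ iff $w\in Z$. So if $G'$ is
provable then it is valid. If it is not provable, take a first-order
Kripke countermodel. Associate with each individual $a$ the set of worlds
where $a$ exists and $\epsilon(a)$ holds. All quantifiers are positive.
Hence, by induction, false positive subformulas remain false and true
negative subformulas remain true when the quantifiers range over all
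upward closed sets. So $G'$ is not valid.
\end{proof}

\subsection{An upper bound}
The next argument adapts the context cleaning of~\cite{DJ} to the full
language.

\begin{lem}\label{lem:towerup}
Provability of $\Pi_1$ formulas is in \textsc{Tower}.
\end{lem}

\begin{proof}
Let $\varphi$ have size $\ell$. We use a cut-free sequent calculus in
which antecedents are sets and left rules keep their principal formulas.
Weakening and substitution of variables do not increase the height of
proofs~\cite[Chapter~3]{TS}. The only quantifier rules in a proof of
$\varphi$ are those that introduce eigenvariables.

Represent a sequent by a tree that has a root and one node for each
eigenvariable. The label of a node gives its quantifier in $\varphi$ (none
for the root) and a set of subformula occurrences. These stand for their
instances under the eigenvariables on the path to the node. A
propositional rule puts the components of a formula at the node of that
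formula. A quantifier rule puts the body at a new child. The trees have
height at most $\ell$, and there are at most $L=(\ell+1)2^\ell$ labels.

Suppose two siblings have isomorphic subtrees. Neither contains the
succedent, which is the only positive occurrence in the tree. Deleting one
of them yields a sequent that is a substitution instance of the old one,
and the old one is a weakening of it. So provability and the least height
of a proof are unchanged. Repeating this gives a \emph{reduced} tree.

Up to isomorphism there are at most $t_\ell$ reduced trees, where $t_0=L$
and $t_{h+1}=L\,2^{t_h}$. Compute the least set of reduced trees that
contains the conclusion of a rule whenever it contains reduced forms of
all the premises. By induction on the height of proofs, these are exactly
the provable reduced trees. The computation takes time $\tow(O(\ell))$.
\end{proof}

\begin{thm}\label{thm:B}
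Provability of $\Pi_1$ formulas in the full language is
\textsc{Tower}-complete. Hardness holds over $(\forall,\to,\vee)$ with one
unary predicate.
\end{thm}

\begin{proof}
Given $\T$ and $n$, take the formula of Lemma~\ref{lem:top}. Apply
Lemma~\ref{lem:noneg} followed by $\#$, and do this $n$ times. The size
grows by a factor $2^{O(n)}$. By Lemmas \ref{lem:forth} and
\ref{lem:back}, the result is $2$-valid iff $\T$ is not
$\tow(n)$-solvable. Lemmas \ref{lem:bottom} and \ref{lem:tiling} now give
hardness. The upper bound is Lemma~\ref{lem:towerup}.
\end{proof}

\section{$\Sigma_1$ over a finite signature}\label{sec:sigma}

Let $\varphi$ be a $\Sigma_1$ formula with free variables among
$c_1,\dots,c_k$, where $k\ge1$. Let $\varphi^g$ be the propositional
formula obtained by expanding the quantifiers into conjunctions and
disjunctions over these variables. Its size is at most exponential.

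\begin{lem}\label{lem:ground}
The formula $\varphi$ is provable iff $\varphi^g$ is. If it is not
provable, it fails in a Kripke model with the constant domain
$\{c_1,\dots,c_k\}$.
\end{lem}

\begin{proof}
In $\varphi$ the quantifier $\forall$ occurs only negatively and $\exists$
only positively, so $\varphi^g\vdash\varphi$. A Kripke countermodel of
$\varphi^g$ is a countermodel of $\varphi$ with the stated domain.
\end{proof}

\subsection{The lower bounds}
Call a $\Sigma_1$ formula over $(\forall,\to,\vee)$ \emph{plain} if its
predicates are nullary or unary, and every occurrence of a unary atom is
the left argument of an implication.

\begin{lem}\label{lem:plain}
A $\Sigma_1$ formula over $(\forall,\to)$ can be translated in polynomial
time into an equiprovable plain formula.
\end{lem}

\begin{proof}
With new predicates $s,Q_l,R_P$, replace each atom $P(x_1,\dots,x_r)$ by
\[
s\vee(s\to Q_1(x_1)\to\dots\to Q_r(x_r)\to R_P).
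\]
This is a substitution, so it preserves provability.

Conversely, take a countermodel as in Lemma~\ref{lem:ground}. For each
world $w$ and each tuple $\vec a$ of individuals, of length equal to the
largest arity, add a new maximal world above $w$. In it $s$ holds, $Q_l$
holds exactly of $a_l$, and $R_P$ holds iff $w\Vdash P(a_1,\dots,a_r)$.
The new predicates are false at the old worlds. The new worlds force all
translated formulas. By induction, an old world forces a translated
formula iff it forced the original one.
\end{proof}

\begin{lem}\label{lem:one}
A plain formula can be translated in polynomial time into an equiprovable
$\Sigma_1$ formula over $\epsilon$, with no new connectives other than
$\to$.
\end{lem}

\begin{proof}
Let $c_1,\dots,c_k$ be as above. Put $e_1(x)=\epsilon(c_1)\to\epsilon(x)$,
and $e_l(x)=\epsilon(x)\to\epsilon(c_l)$ for $2\le l\le k$. Take new free
variables $z_R$ and $z_{P,l}$. Replace each nullary $R$ by
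$\epsilon(z_R)$, and each $P(x)$ by
\[
\bigwedge_{l\le k}\,(e_l(x)\to\epsilon(z_{P,l})).
\]
The formula is plain, so these conjunctions can be split into separate
premises. The translation is a substitution, so it preserves provability.

Conversely, take a countermodel on a poset $W$ as in
Lemma~\ref{lem:ground}. Add the new variables to the domain, and add
maximal worlds $v_2,\dots,v_k$ above all of $W$. At $v_l$ let $\epsilon$
hold of every individual except $c_l$. At $w\in W$ let every
$\epsilon(c_l)$ be false, let $\epsilon(z_R)$ hold iff $w\Vdash R$, and
let $\epsilon(z_{P,l})$ hold iff $w\Vdash P(c_l)$. The worlds $v_l$ force
all translated formulas.

Let $f$ fix every $c_l$ and send the new individuals to $c_1$. For
$w\in W$ we have $w\Vdash e_l(a)$ iff $f(a)=c_l$. Indeed, for $l\ge2$ the
world $v_l$ refutes $e_l(a)$ unless $a=c_l$. For $l=1$, the formula
$e_1(a)$ says that $\epsilon(a)$ holds at all of $v_2,\dots,v_k$.

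Hence $w$ forces the translation of $P(a)$ iff it forced $P(f(a))$. Since
$f$ is onto, this extends by induction to all formulas. So the translated
formula fails.
\end{proof}

\subsection{The upper bounds}
The next lemma is a semantic version of the refutation soup argument
of~\cite{SUZ}, extended to positive disjunctions.

\begin{lem}\label{lem:model}
An unprovable definite propositional formula without $\bot$, of size
$\ell$ and with $n$ distinct atoms, has a Kripke countermodel with
$\ell^{O(n)}$ worlds.
\end{lem}

\begin{proof}
Take a finite model in which the formula fails at $w_0$. For a positive
subformula $G$ false at $w$, choose a set $X(w,G)$ of at most $\ell$
worlds as follows. For an atom take $\{w\}$. For a conjunction take the
set of a false conjunct. For a disjunction take the union of the sets of
both disjuncts. For $D\to G'$ take $\{w\}\cup X(v,G')$, where $v\ge w$
forces $D$ and not $G'$.

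To \emph{process} $w$, select $w$ and all members of the sets $X(w,G)$.
For each of these worlds $v$ and each atom false at $v$, choose a maximal
world above $v$ where this atom is false. Process the chosen worlds too,
each only once. We begin with $w_0$. A chain of chosen worlds has at most
$n$ members, since they are maximal for different atoms. So
$\ell^{O(n)}$ worlds are selected.

We prove two statements about the selected submodel, by induction on
subformulas. First, a positive $G$ remains false at $w$ if all of $X(w,G)$
is selected. This follows directly from the definition of $X$ and the
induction hypothesis. Second, a negative $D$ true at a selected world
remains true there.

By definiteness, $D$ is equivalent to a conjunction of formulas
$G_1\to\dots\to G_r\to\ba$, with $G_i$ smaller positive subformulas.
Suppose that a selected world $v$ originally forces $D$, and that in the
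submodel it forces all $G_i$ but not $\ba$. Some processed $w\ge v$ does
not force $\ba$. So some $G_i$ is originally false at $w$. It remains
false there by the first statement, contradicting persistence.
\end{proof}

\begin{thm}\label{thm:CD}
Provability of $\Sigma_1$ formulas in the full language is
\textsc{Expspace}-complete. For definite $\Sigma_1$ formulas with any
fixed positive bound on arity it is \coN-complete. Hardness holds with one
unary predicate, over $(\forall,\to,\vee)$ in the first case and over
$(\forall,\to)$ in the second.
\end{thm}

\begin{proof}
Propositional intuitionistic logic is in \textsc{Pspace}~\cite{Statman},
so Lemma~\ref{lem:ground} gives the first upper bound. For the second,
remove $\bot$ by Lemma~\ref{lem:simple}(1). Then $\varphi^g$ is definite,
has exponential size, and has polynomially many atoms. By
Lemma~\ref{lem:model}, a countermodel can be guessed and checked in
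exponential time.

Provability in $\Sigma_1$ over $(\forall,\to)$ is
\textsc{Expspace}-hard~\cite[Section~5]{SUZ}. Lemmas \ref{lem:plain} and
\ref{lem:one} thus give the first lower bound. The \coN-hard monadic
formulas of \cite[Section~6.1]{SUZ} are over $(\forall,\to)$, and their
unary atoms occur only in subformulas of the form
$\mathbf 1(x_1)\to\dots\to\mathbf n(x_n)\to\mathbf p$. They are therefore
plain, and Lemma~\ref{lem:one} gives the second lower bound.
\end{proof}

\section{Conclusion and future work}

Together with the undecidability of $\Delta_2$~\cite{SUZ}, Theorems
\ref{thm:A}, \ref{thm:B} and \ref{thm:CD} determine the complexity of the
decidable quantified levels of the Mints hierarchy, for every choice of
connectives containing $\forall$ and $\to$. For $\Pi_1$, and for
$\Sigma_1$ of bounded arity, the complexity rises when negative
occurrences of disjunction are allowed.

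If the height of the tree of goals is bounded, Lemma~\ref{lem:small} puts
$\Pi_1$ over $(\forall,\to)$ in \coN. With disjunction, our reduction
increases the quantifier depth at each step, and we do not know the exact
complexity at each fixed depth. We have also not addressed the conjecture
of~\cite{SUZ} that the monadic hierarchy is strict.

\end{document}
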